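# Local Privacy, Mixtures, and a Short Proof of the Duchi–Jordan–Wainwright Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Jordan and Wainwright showed that if two distributions at total variation distance $\delta$ pass through an $\alpha$-locally private channel, the symmetrized Kullback–Leibler divergence of the outputs is at most $\min\{4,e^{2\alpha}\}(e^\alpha-1)^2\delta^2$. We prove this in a few lines, on arbitrary measurable spaces and without the factor $\min\{4,e^{2\alpha}\}$. The proof applies the definition of privacy to one well-chosen mixture. It needs no conditional densities, no extrema over inputs and no auxiliary lemmas. The same step gives a bound within a factor $3/2$ of optimal, a version for quantum channels, and the multi-distribution inequalities used in the methods of Fano and Assouad.

## 1 Introduction

In a locally private survey, each respondent randomizes an answer before anyone else sees it, an idea that goes back to Warner [17]. Lower bounds for estimation in this model depend on how much harder the randomization makes it to tell two populations apart.

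Formally, let $Q$ be a Markov kernel, or *channel*, from a measurable space $\mathcal X$ to a measurable space $\mathcal Z$. For $\alpha\ge0$, call $Q$ *$\alpha$-private* if

$$
Q(S\mid x)\le e^\alpha Q(S\mid x')\qquad\text{for all }x,x'\in\mathcal X\text{ and all measurable }S\subseteq\mathcal Z. \tag{1}
$$

Let $M_1,M_2$ be the laws of the output when the input has law $P_1,P_2$, respectively. The main theorem of Duchi, Jordan and Wainwright [8, Theorem 1] is the inequality

$$
D(M_1\|M_2)+D(M_2\|M_1)\le\min\{4,e^{2\alpha}\}\,(e^\alpha-1)^2\,\|P_1-P_2\|_{\rm TV}^2. \tag{2}
$$

It underlies the rule that, for small $\alpha$, a sample of $n$ private observations is worth at most about $\alpha^2n$ ordinary ones.

### 1.1 Our contributions

Our main contribution is a short proof of (2). Privacy compares outputs by a *ratio*, whereas total variation measures a *difference*. We convert the first into the second by applying privacy to a mixture with weights $e^{-\alpha}$ and $1-e^{-\alpha}$. The likelihood ratio of $M_1$ to $M_2$ then lies within $(e^\alpha-1)\|P_1-P_2\|_{\rm TV}$ of one, and (2) follows from the definition of the divergence. The result is Theorem 1. Its proof, in Section 6.1, uses only the two elementary facts of Section 2.

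Section 3 also records a nearly optimal bound and a quantum bound. Section 4 treats the other two theorems of [8]. We recover the second in full. The third is false in the generality stated there, and we prove a corrected version that covers its applications. Section 5 compares our proof with earlier ones and credits its ingredients, chiefly privacy amplification by subsampling.

**Notation.** We write $D(M\|M')=\int\log(dM/dM')\,dM$ and $J(M,M')=D(M\|M')+D(M'\|M)$. The total variation distance is $\|P-P'\|_{\rm TV}=\sup_T|P(T)-P'(T)|$, the supremum being over measurable sets. For a finite signed measure $P$, put $QP(S)=\int Q(S\mid x)\,dP(x)$. An inequality between measures is meant to hold on every measurable set.

## 2 Background and problem formulation

We regard the channel as the linear map $P\mapsto QP$. Integrating (1) over $x\sim P$ and $x'\sim P'$ gives

$$
QP\le e^\alpha\,QP'\qquad\text{for all distributions }P,P'. \tag{3}
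$$

We also use the Jordan decomposition. The positive and negative parts of a finite signed measure $\sigma$ of total mass zero have the same mass $t=\sup_T\sigma(T)$. Normalizing them gives

$$
\sigma=t(A-B)\qquad\text{for some distributions }A,B. \tag{4}
$$

If $t=0$, any $A$ and $B$ will do. For $\sigma=P_1-P_2$ we have $t=\|P_1-P_2\|_{\rm TV}$.

## 3 Pairwise bounds under privacy

### 3.1 The divergence bound

**Theorem 1.** *Let $\alpha\ge0$, let $Q$ be $\alpha$-private, and let $P_1,P_2$ be any distributions on $\mathcal X$. Put $M_i=QP_i$, $\delta=\|P_1-P_2\|_{\rm TV}$ and $\varepsilon=(e^\alpha-1)\delta$. Then*

$$
M_1\le(1+\varepsilon)M_2,\qquad M_2\le(1+\varepsilon)M_1, \tag{5}
$$

*and*

$$
J(M_1,M_2)\le\varepsilon\log(1+\varepsilon)\le(e^\alpha-1)^2\|P_1-P_2\|_{\rm TV}^2. \tag{6}
$$

**Remarks.** Since $\min\{4,e^{2\alpha}\}\ge1$, Theorem 1 contains (2) for every $\alpha$. It also explains the square in (2). The integrand of $J$ is the product of $L-1$ and $\log L$, where $L$ is the likelihood ratio, and (5) bounds each factor by $\varepsilon$ in absolute value.

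### 3.2 Consequences

With one more line we obtain a bound that cannot be improved by more than a factor $(e^\alpha+2)/(e^\alpha+1)\le3/2$, for any $\alpha$ and $\delta$. Write $\chi^2(M_1\|M_2)=\int(dM_1/dM_2-1)^2\,dM_2$.

**Corollary 1.** *In the setting of Theorem 1,*

$$
J(M_1,M_2)\le\frac{2\varepsilon\log(1+\varepsilon)}{e^\alpha+1},\qquad \chi^2(M_1\|M_2)\le\frac{2\varepsilon^2}{e^\alpha+1}. \tag{7}
$$

*For every $\alpha\ge0$ and $\delta\in[0,1]$ there is an example with $J(M_1,M_2)=2\varepsilon\log(1+\varepsilon)/(e^\alpha+2)$.*

The proof of (5) uses only linearity and order. It therefore also works for matrices in the semidefinite order $\preceq$, where pointwise infima are not available.

**Corollary 2.** *Let $Q$ be a finite-dimensional quantum channel with $Q\rho\preceq e^\alpha Q\rho'$ for all density matrices $\rho,\rho'$. For density matrices $\rho_1,\rho_2$, put $M_i=Q\rho_i$ and $\varepsilon=\frac12(e^\alpha-1)\|\rho_1-\rho_2\|_1$. Then the first bound in (7) holds with $D(M\|M')=\operatorname{tr}M(\log M-\log M')$.*

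## 4 Bounds on multiple divergences

### 4.1 The bound for Fano's method

For several pairs of distributions, total variation is replaced by its Euclidean analogue.

**Theorem 2.** *Let $Q$ be $\alpha$-private, and let $(P_k,P_k')$, $1\le k\le K$, be pairs of distributions on $\mathcal X$. Then*

$$
\sum_{k=1}^KJ(QP_k,QP_k')\le(e^\alpha-1)^2\,\Gamma^2,\qquad\text{where}\quad\Gamma^2=\sup_T\sum_{k=1}^K\bigl(P_k(T)-P_k'(T)\bigr)^2.
$$

**Remarks.** The test functions $\gamma=2\cdot\mathbf 1_T-1$ show that

$$
\Gamma^2\le\frac14\sup_{\|\gamma\|_\infty\le1}\sum_{k=1}^K\Bigl(\int\gamma\,d(P_k-P_k')\Bigr)^2. \tag{8}
$$

Taking every $P_k'$ to be the average of $P_1,\dots,P_K$ gives [8, Theorem 2], with its right side divided by four.

### 4.2 The bound for Assouad's method

Let $v\in\{-1,1\}^d$, and let $X_1,\dots,X_n$ be independent with laws $P_{v,1},\dots,P_{v,n}$. Draw $Z_i$ from $Q_i(\cdot\mid X_i,Z_{1:i-1})$, where $Q_i$ is $\alpha$-private for each fixed history $z_{1:i-1}$. In this subsection $\mathcal Z$ is standard Borel.

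Let $M_v^n$ be the law of $Z_{1:n}$. Let $M^n_{\pm j}$ and $P_{\pm j,i}$ be the averages of $M_v^n$ and $P_{v,i}$ over $\{v:v_j=\pm1\}$. Write $v^j$ for $v$ with its $j$th sign reversed.

**Theorem 3.** *In this setting,*

$$
\sum_{j=1}^dJ(M_{+j}^n,M_{-j}^n)\le2(e^\alpha-1)^2\sum_{i=1}^n\frac1{2^d}\sum_v\sup_T\sum_{j=1}^d\bigl(P_{v,i}(T)-P_{v^j,i}(T)\bigr)^2.
$$

**Remarks.** The bound asserted in [8, Theorem 3] is

$$
\sum_{j=1}^dJ(M_{+j}^n,M_{-j}^n)\le2(e^\alpha-1)^2\sum_{i=1}^n\sup_{\|\gamma\|_\infty\le1}\sum_{j=1}^d\Bigl(\int\gamma\,d(P_{+j,i}-P_{-j,i})\Bigr)^2. \tag{9}
$$

Suppose that $P_{v,i}$ is an affine function of $v$, as it is in the multinomial and density estimation problems of [8]. Then $P_{v,i}-P_{v^j,i}=v_j(P_{+j,i}-P_{-j,i})$. So Theorem 3 and (8) give (9), with $1/2$ in place of $2$.

Without some such hypothesis, (9) fails. Take $d=3$, $n=2$ and $\alpha>0$, and let $X_1,X_2\in\{-1,1\}$ be independent with mean $\theta_v=v_2v_3(1+v_1)/2$. The average of $\theta_v$ over each half-cube $\{v_j=\pm1\}$ is zero, so the right side of (9) vanishes. Obtain $Z_i$ by reversing the sign of $X_i$ independently with probability $1/(e^\alpha+1)$. Then $\mathbb E[Z_1Z_2]$ equals $\tanh^2(\alpha/2)$ when $v_1=1$ and $0$ when $v_1=-1$. Hence the left side of (9) is positive.

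## 5 Comparison to related work

### 5.1 Earlier proofs

The proof of (2) in [8] chooses conditional densities $q(z\mid x)$ and works with the envelopes $\inf_xq(z\mid x)$ and $\sup_xq(z\mid x)$. One lemma bounds the difference of the output densities through two separate estimates of the gap between the envelopes. A second lemma bounds the logarithm, and the lower envelope is then integrated.

That argument can itself be tightened to remove the factor $\min\{4,e^{2\alpha}\}$, so the constant in (6) is not the main point. The simplification is that the conditional densities, the envelopes and the estimates on them are all replaced by one substitution into (3). In particular, there is no need to choose versions of uncountably many densities or to check that their infimum is measurable.

Other arguments pass through the $\chi^2$-divergence. They include those of Duchi and Ruan [9], Edmonds, Nikolov and Ullman [11], Asoodeh and Zhang [4], and Issartel and Roueff [13]. Their coefficients of $\delta^2$ are asymptotic to $4\alpha^2$ as $\alpha\to0$, compared with $\alpha^2$ in (2). The quadratic bound in [4, Theorem 2] is $\chi^2\le4e^{-\alpha}\varepsilon^2$, which (7) improves by more than a factor of two. Kairouz, Oh and Viswanath [14] improve the constant 4 for sufficiently small $\alpha$ by analyzing optimal mechanisms. The total variation contraction that we reprove in Section 6.2 is also theirs.

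Angrisani and Kashefi [3] adapt the proof in [8] to quantum measurements. For general quantum channels they obtain a bound linear in $\delta$, and our use of operator monotonicity follows their Proposition 3.1. Lemma 3.1 of their preprint states the bound $e^{-\alpha}\varepsilon^2$ for measurements. This is smaller than (7) for small $\delta$, but the example in Corollary 1 violates it when $e^\alpha>2$ and $\delta$ is small.

### 5.2 Privacy amplification

Both halves of our proof have precedents. Inequality (5) is a form of privacy amplification by subsampling [15, 16]. Balle, Barthe and Gaboardi [5, Theorem 2] derive such bounds from the maximal coupling and an identity for hockey-stick divergences. The mixture in Section 6.1 is a rewriting of the one in their identity. The passage from a bounded likelihood ratio to a quadratically small divergence is due to Dwork, Rothblum and Vadhan [10, Lemma III.2]. Bassily and Smith [6, Claim 5.5] used amplification, for a particular family of inputs, to prove a lower bound in the local model.

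What we add is the observation that these ideas yield all of (2) directly from the definition. In [8], the bound of [10] is described as weaker than (2) because it has no total variation factor, and (5) supplies that factor. We also allow an arbitrary third distribution in (10) below, which gives Theorem 2. We do not know of an earlier proof of (2) along these lines.

### 5.3 Interactive channels

Acharya, Canonne, Liu, Sun and Tyagi [1] pointed out that the proof of (9) relies on an invalid independence claim. The remedy of comparing adjacent vertices of the cube appears in work of Acharya, Canonne, Sun and Tyagi [2]. Theorem 3 combines that device with Theorem 2.

## 6 Proof of Theorem 1 and related results

### 6.1 Proof of Theorem 1

For any distributions $A,B,P$, apply (3) to $A$ and the mixture $e^{-\alpha}B+(1-e^{-\alpha})P$. This gives

$$
QA\le QB+(e^\alpha-1)\,QP. \tag{10}
$$

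Write $P_1-P_2=\delta(A-B)$ as in (4), and take $P=P_2$. Then

$$
M_1-M_2=\delta\,(QA-QB)\le\varepsilon M_2,
$$

and (5) follows by symmetry. Hence $L=dM_1/dM_2$ exists and lies in $[(1+\varepsilon)^{-1},1+\varepsilon]$ almost everywhere, so

$$
J(M_1,M_2)=\int(L-1)\log L\,dM_2\le\varepsilon\log(1+\varepsilon)\le\varepsilon^2.\qquad\blacksquare
$$

### 6.2 Proof of Corollary 1

Keep the notation above. The inequalities $QA\le e^\alpha QB$ and $QB\le e^\alpha QA$ rearrange to

$$
\pm(QA-QB)\le\frac{e^\alpha-1}{e^\alpha+1}\,(QA+QB). \tag{11}
$$

Since $M_1-M_2=\delta(QA-QB)$, it follows that $\int|L-1|\,dM_2\le2\varepsilon/(e^\alpha+1)$. Combining this with $|\log L|\le\log(1+\varepsilon)$ and with $|L-1|\le\varepsilon$ gives the two bounds in (7).

For the example, let $\mathcal X=\mathcal Z=\{1,2,3\}$. Let $Q(z\mid x)$ equal $e^\alpha/(e^\alpha+2)$ if $z=x$, and $1/(e^\alpha+2)$ otherwise. Take $P_1=(\delta,0,1-\delta)$ and $P_2=(0,\delta,1-\delta)$. The first two coordinates of $M_1$ are $(1+\varepsilon,1)/(e^\alpha+2)$, and those of $M_2$ are $(1,1+\varepsilon)/(e^\alpha+2)$. The third coordinates agree, so $J$ has the stated value. $\blacksquare$

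### 6.3 Proof of Corollary 2

The spectral theorem gives $\rho_1-\rho_2=\delta(A-B)$ with density matrices $A,B$ and $\delta=\frac12\|\rho_1-\rho_2\|_1$. The derivations of (10), (5) and (11) hold unchanged in the order $\preceq$.

By (5), $M_1$ and $M_2$ have the same support, to which we restrict. The logarithm is operator monotone: $0\prec X\preceq Y$ implies $\log X\preceq\log Y$ [7, Chapter V]. So (5) gives $\|\log M_1-\log M_2\|_{\rm op}\le\log(1+\varepsilon)$. Reading the diagonal of (11) in an eigenbasis of $QA-QB$ gives $\|M_1-M_2\|_1\le2\varepsilon/(e^\alpha+1)$. Finally,

$$
J(M_1,M_2)=\operatorname{tr}\bigl[(M_1-M_2)(\log M_1-\log M_2)\bigr]
$$

is at most the product of these two norms. $\blacksquare$

## 7 Proofs of Theorems 2 and 3

### 7.1 Proof of Theorem 2

Put $\varepsilon=(e^\alpha-1)\Gamma$. By (3), the measures $QP_k$ and $QP_k'$ have positive densities $m_k$ and $m_k'$ with respect to $\mu=QP_1$. Let $m$ be the minimum of these $2K$ functions.

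For a unit vector $u\in\mathbb R^K$, the signed measure $\sigma=\sum_ku_k(P_k-P_k')$ has total mass zero, and $\sup_T\sigma(T)\le\Gamma$ by Cauchy–Schwarz. By (4) and (10), $Q\sigma\le\varepsilon\,QP$ for every distribution $P$. Letting $P$ run over the $2K$ inputs gives

$$
\sum_ku_k(m_k-m_k')\le\varepsilon m\qquad\mu\text{-almost everywhere}.
$$

Letting $u$ run over a countable dense subset of the unit sphere gives $\sum_k(m_k-m_k')^2\le\varepsilon^2m^2$ almost everywhere. The logarithm is $(1/m)$-Lipschitz on $[m,\infty)$, so

$$
\sum_kJ(QP_k,QP_k')=\int\sum_k(m_k-m_k')\log\frac{m_k}{m_k'}\,d\mu\le\varepsilon^2\int m\,d\mu\le\varepsilon^2.\qquad\blacksquare
$$

### 7.2 Proof of Theorem 3

We use the joint convexity of $D$ and its chain rule [12]. Pairing $v$ with $v^j$, convexity gives

$$
J(M_{+j}^n,M_{-j}^n)\le\frac2{2^d}\sum_vD(M_v^n\|M_{v^j}^n). \tag{12}
$$

For each fixed $v$, the input $X_i$ is independent of $Z_{1:i-1}$. Thus, given the history $h=z_{1:i-1}$, the output $Z_i$ has law $Q_i^hP_{v,i}$, where $Q_i^h=Q_i(\cdot\mid\cdot,h)$. The chain rule now gives

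$$
\sum_{j=1}^dD(M_v^n\|M_{v^j}^n)=\sum_{i=1}^n\int\sum_{j=1}^dD\bigl(Q_i^hP_{v,i}\,\big\|\,Q_i^hP_{v^j,i}\bigr)\,dM_v^{i-1}(h).
$$

Since $D\le J$, Theorem 2 bounds the $i$th integrand by $(e^\alpha-1)^2\sup_T\sum_j(P_{v,i}(T)-P_{v^j,i}(T))^2$ for every $h$. Summing (12) over $j$ and inserting this bound proves the theorem. $\blacksquare$

## 8 Conclusions

Inequality (10) is equivalent to local privacy, since the choice $P=B$ returns (3). Once privacy is written in this additive form, the Duchi–Jordan–Wainwright inequality follows from the Jordan decomposition and the definition of the divergence. The same form handles several pairs of distributions at once, as well as quantum channels.
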